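\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\QS}{\mathcal{QS}}
\newcommand{\SQ}{\mathcal{SQ}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Euclidean Quotients via Packing Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short elementary proof of the non-linear Quotient of Subspace
Theorem of Mendel and Naor. The theorem says that the size of the largest
nearly Euclidean quotient of a subset of an $n$-point metric space is, in the
worst case, a power of $n$ for distortions below $2$, and proportional to $n$
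from $2$ on. In place of metric Ramsey theory we use a matching and a
telescoping sum of packing numbers. The proof also shows that for every fixed
distortion in $(1,2)$ this size lies between constant multiples of $n^{1/3}$
and $n^{3/4}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Dvoretzky's theorem finds an almost Euclidean subspace of logarithmic
dimension in any finite dimensional normed space. Milman's Quotient of
Subspace Theorem~\cite{milman} reaches proportional dimension, with bounded
distortion, by allowing a quotient to be taken as well. Both results have
counterparts for finite metric spaces. The study of large Euclidean subsets
was begun by Bourgain, Figiel and Milman~\cite{bfm}. Bartal, Linial, Mendel
and Naor~\cite{blmn1} showed that the size one can guarantee is logarithmic
for distortions in $(1,2)$ and polynomial for distortions above $2$. The
problem for quotients of subsets, which was posed by Milman, was solved by
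Mendel and Naor~\cite{mn}. Our purpose is to give a simpler proof of their
theorem.

Two metric spaces are \emph{$\alpha$-equivalent} if there are a bijection $f$
between them and a number $\lambda>0$ such that
$d(x,y)\le\lambda d(f(x),f(y))\le\alpha d(x,y)$ for all $x,y$. A space is
\emph{$\alpha$-Euclidean} if it is $\alpha$-equivalent to a subset of
$\ell_2$. For nonempty subsets $U,V$ of a finite metric space we write
$d(U,V)=\min\{d(u,v):u\in U,\ v\in V\}$. The relevant notion of quotient is
Gromov's~\cite{gromov}.

\begin{definition}
Let $\U$ be a family of disjoint nonempty subsets, called \emph{classes}, of
a finite metric space $(M,d)$. Join every two classes $U,V$ by an edge of
length $d(U,V)$, and let $d_\U$ be the resulting shortest-path metric. Then
$(\U,d_\U)$ is a \emph{$QS$ space} of $M$. It is a \emph{$Q$ space} if the
classes cover $M$. An \emph{$SQ$ space} is a subspace of a $Q$ space. We write
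$\Q_2(\alpha,n)$ for the largest $k$ such that all $n$-point metric spaces
have an $\alpha$-Euclidean $Q$ space with $k$ points, and we define
$\QS_2(\alpha,n)$ and $\SQ_2(\alpha,n)$ in the same way.
\end{definition}

The main theorem of~\cite{mn} is the following phase transition.

\begin{theorem}[Non-Linear QS Theorem {\cite[Theorem 1.7]{mn}}]\label{thm:main}
If $1<\alpha<2$, then there are $c(\alpha),C(\alpha)\in(0,1)$ such that
\[
n^{c(\alpha)}\le \QS_2(\alpha,n),\ \SQ_2(\alpha,n)\le n^{C(\alpha)}.
\]
If $\alpha\ge2$, then there are $c'(\alpha),C'(\alpha)\in(0,1)$ such that for
all large $n$,
\[
c'(\alpha)n\le \QS_2(\alpha,n),\ \SQ_2(\alpha,n)\le C'(\alpha)n.
\]
\end{theorem}

The first assertion is stated in~\cite{mn} for all $n$. Its upper bound must
exclude the finitely many $n\ge2$, such as $2$ and $3$, for which every
$n$-point space is $\alpha$-Euclidean, since both functions then equal $n$.
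We prove it for all other $n$, and we prove the lower bound for all $n$. The
same convention applies to the companion result on $Q$ spaces, which our
argument also gives.

\begin{theorem}[{\cite[Theorem 1.8]{mn}}]\label{thm:q}
If $1<\alpha<\sqrt2$, then $\Q_2(\alpha,n)$ is bounded independently of $n$.
If $\alpha>\sqrt2$, then the conclusions of Theorem~\ref{thm:main} hold for
$\Q_2(\alpha,n)$.
\end{theorem}

The difficult part of Theorem~\ref{thm:main} is the lower bound on $\QS_2$ for
$\alpha$ close to $1$. The proof in~\cite{mn} first applies the metric Ramsey
theorem of~\cite{blmn1} to pass to a subset which resembles a hierarchically
well-separated tree. It approximates that subset by an iterated metric
composition, and solves a weighted version of the problem by induction over
the composition. The base of the induction uses a randomized coloring lemma
and a result on sequences from~\cite{bbm}. The lower bound on $\SQ_2$ is proved
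separately. The upper bound for $\alpha<2$ adapts the random graph argument
of~\cite{blmn2}. Simpler proofs of metric Ramsey theorems have since been
found~\cite{mn07,nt,bartal}. They concern subsets, so they bear only on the
first of these steps, and we know of no other proof of
Theorem~\ref{thm:main}.

None of these tools is needed below. We observe that many points whose nearest
neighbors are at comparable distances force the packing numbers of the space
to drop. A drop produces many disjoint pairs of almost equal length, and these
can be glued together into the edges of a complete graph. For the upper bound
we apply a single eigenvalue estimate to an explicit graph. The resulting
exponents do not depend on the distortion (see Table~\ref{tb:exp}).

\begin{theorem}\label{thm:quant}
For every $n\ge2$ and $0<\e<1$,
\[
\frac15\left(\frac{\e n}{\log(3/\e)}\right)^{1/3}\le\QS_2(1+\e,n)\le
\SQ_2(1+\e,n)\le\frac{120\,n^{3/4}}{1-\e}.
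\]
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l||c|c|}\hline
 & In \cite{mn} & Here\\ \hline\hline
Lower bound on $\QS_2(1+\e,n)$ & $c\e/\log^2(1/\e)$ & $1/3$\\ \hline
Lower bound on $\SQ_2(1+\e,n)$ & $c\e$ & $1/3$\\ \hline
Upper bound on both, at distortion $2-\e$ & $1-c\e^2$ & $3/4$\\ \hline
\end{tabular}
\end{center}
\caption{Exponents of $n$ for small fixed $\e$; $c>0$ is an absolute constant.}
\label{tb:exp}
\end{table}

The two functions in Theorem~\ref{thm:main} can be treated together, because
\emph{every $QS$ space is an $SQ$ space}. Indeed, complete $\U$ to a partition
of $M$ by adding the uncovered points as singletons. Since
$d(U,V)\le d(U,\{z\})+d(\{z\},V)$, a singleton can be deleted from the
interior of a path without making the path longer. The distances between the
original classes are therefore unchanged, and so
\begin{equation}\label{eq:order}
\Q_2(\alpha,n)\le\QS_2(\alpha,n)\le\SQ_2(\alpha,n).
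\end{equation}

We keep the elementary parts of~\cite{mn}, and prove them again here. They are
the two proportional bounds, the lacunary quotient built from nearest neighbor
distances, and the use of stars for the $Q$ problem. What is new is the packing
argument (Lemmas~\ref{lem:drop} and~\ref{lem:glue}), the use
of~\eqref{eq:order}, and the proof of Proposition~\ref{prop:upper}. The only
results quoted without proof are Bertrand's postulate and, as a source of one
space which is not $\alpha$-Euclidean, Enflo's bound for the cube.

Section~\ref{sec:upper} contains the upper bounds. The lower bounds for
$\alpha\ge2$ and $\alpha<2$ are in Sections~\ref{sec:large}
and~\ref{sec:small}, and the latter completes the proofs of
Theorems~\ref{thm:main} and~\ref{thm:quant}. Section~\ref{sec:q} proves
Theorem~\ref{thm:q}.

\section{Upper Bounds}\label{sec:upper}

By~\eqref{eq:order} it suffices to bound $\SQ_2$. The proportional bound comes
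from disjoint copies of one bad space, as in~\cite[Lemma 2.1]{mn}.

\begin{lemma}\label{lem:copies}
For every $\alpha\ge1$ there is an integer $k$ such that
$\SQ_2(\alpha,n)\le\left(1-\frac1{4k}\right)n$ for all $n\ge k$.
\end{lemma}

\begin{proof}
The Hamming cube $\{0,1\}^m$ is not $\alpha$-Euclidean when
$m>\alpha^2$~\cite{enflo}. Let $X$ be such a cube, scaled to have diameter
$1$, and let $k=|X|$. Form an $n$-point space from $\lfloor n/k\rfloor$
disjoint copies of $X$ and some extra points, setting all the remaining
distances equal to $1$.

In an $SQ$ space with $s$ classes, at least $2s-n$ classes are singletons. So
at most $2(n-s)$ points fail to appear in it as singletons. If
$2(n-s)<\lfloor n/k\rfloor$, then all the points of some copy of $X$ appear as
singletons. A path which leaves this copy has length at least $1$, so the $SQ$
space contains $X$ isometrically. Hence an $\alpha$-Euclidean $SQ$ space has
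$s\le n-\frac12\lfloor n/k\rfloor\le n-\frac n{4k}$.
\end{proof}

For $\alpha<2$ we use the polarity graph of a projective plane
(see~\cite{ers}). Let $q$ be a prime and let $V$ be the set of the $q^2+q+1$
one-dimensional subspaces of $\mathbb F_q^3$. Write $x\perp y$ if $x,y\in V$
are orthogonal for the standard bilinear form; $x=y$ is allowed. Each element
of $V$ is orthogonal to exactly $q+1$ elements, and exactly one element is
orthogonal to any two distinct ones.

The next lemma is a vector-valued form of the expander mixing
lemma~\cite{ac}. Eigenvalues were used to obstruct Euclidean embeddings of
expanders in~\cite{llr}, and of their subsets in~\cite{blmn1}.

\begin{lemma}\label{lem:mixing}
Let $S\subseteq V$ and $s=|S|$. Suppose that $f:S\to\ell_2$ satisfies
$\|f(x)\|\le2$ for all $x$, and $\|f(x)-f(y)\|\le1$ whenever $x\perp y$. Then
\[
\sum_{x,y\in S}\|f(x)-f(y)\|^2\le s^2+34q^{3/2}s.
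\]
\end{lemma}

\begin{proof}
Let $A$ be the symmetric $0$--$1$ matrix of the relation $\perp$ on $V$, and
let $J$ be the all-ones matrix. The rows of $A$ sum to $q+1$, and $A^2=qI+J$.
Put $p=(q+1)/|V|\ge1/(2q)$ and $B=pJ-A$. Then $B$ vanishes on the constant
vectors and $B^2=qI$ on their orthogonal complement, so $\|B\|=\sqrt q$.
Applying this in each coordinate and using Cauchy--Schwarz, we get for any
vectors $u_x,v_y$ in a Hilbert space
\[
\Big|\sum_{x,y\in S}B_{xy}\langle u_x,v_y\rangle\Big|\le
\sqrt q\,s\,\max_x\|u_x\|\max_y\|v_y\|.
\]
We apply this bound to each of the four terms of
\[
K_{xy}:=\|f(x)-f(y)\|^2-1=\|f(x)\|^2\cdot1+1\cdot\|f(y)\|^2
-2\langle f(x),f(y)\rangle-1\cdot1.
\]
Since $A_{xy}K_{xy}\le0$ by assumption, we obtain
\[
p\sum_{x,y\in S}K_{xy}\le\sum_{x,y\in S}B_{xy}K_{xy}\le(4+4+8+1)\sqrt q\,s.
\]
Dividing by $p$ gives the lemma.
\end{proof}

\begin{proposition}\label{prop:upper}
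If $1<\alpha<2$, then $\SQ_2(\alpha,n)\le120\,n^{3/4}/(2-\alpha)$ for all $n$.
\end{proposition}

\begin{proof}
By Bertrand's postulate there is a prime $q$ with $\sqrt n\le q\le2\sqrt n$.
Let $M$ consist of any $n$ elements of $V$. Put two distinct elements at
distance $1$ if they are orthogonal, and at distance $2$ otherwise. In a
quotient of $M$ every edge has length $1$ or $2$, and is therefore a shortest
path.

Take an $\alpha$-Euclidean $SQ$ space of $M$ with $s$ classes. Let $S$ contain
one point from each class, and let $U_x$ be the class of $x\in S$. There is a
map $f:S\to\ell_2$ with
\[
d(U_x,U_y)/\alpha\le\|f(x)-f(y)\|\le d(U_x,U_y)\le d(x,y).
\]
After we translate one of its values to $0$, it satisfies the assumptions of
Lemma~\ref{lem:mixing}. At most $n(q+2)\le2q^3$ ordered pairs of points of $M$
are at distance less than $2$. The classes are disjoint, so the same bound
holds for ordered pairs of classes. Consequently
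\[
\frac4{\alpha^2}\,(s^2-2q^3)\le s^2+34q^{3/2}s.
\]
As $4/\alpha^2-1\ge2-\alpha$, this gives $(2-\alpha)s^2\le8q^3+34q^{3/2}s$. So
either $s\le q^{3/2}$ or $(2-\alpha)s\le42q^{3/2}$. In both cases
$(2-\alpha)s\le42(2\sqrt n)^{3/2}\le120\,n^{3/4}$.
\end{proof}

\section{Lower Bounds for Large Distortions}\label{sec:large}

From now on $M$ is a metric space with $n\ge2$ points, and
$r(x)=\min_{y\ne x}d(x,y)$ is the distance from $x\in M$ to a nearest
neighbor. The construction in this section is that
of~\cite[Lemmas 4.4 and 4.12]{mn}. Its target spaces come from~\cite{blmn3}.

\begin{definition}
Let $\lambda\ge1$. A metric on $\{0,\dots,m\}$ is \emph{$\lambda$-lacunary} if
the distance between distinct $i,j$ is $\max\{h_i,h_j\}$, where $0=h_0<h_1$
and $h_{i+1}\ge\lambda h_i$ for all $i<m$.
\end{definition}

Such a space is $1$-Euclidean. To see this, take orthonormal vectors
$e_0,\dots,e_m$, and define $F_i\in L_2([0,h_m];\ell_2)$ by
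$F_i(t)=\sqrt t\,e_i$ for $t<h_i$ and $F_i(t)=\sqrt t\,e_0$ otherwise. For
$i\ne j$ we have
$\|F_i-F_j\|^2=\int_0^{\max\{h_i,h_j\}}2t\,dt=\max\{h_i,h_j\}^2$.

\begin{definition}
A set $T\subseteq M$ is \emph{free} if each of its points has a nearest
neighbor outside $T$. In this case $M_T$ denotes the $Q$ space whose classes
are $o=M\setminus T$ and the single points of $T$. We set $r(o)=0$.
\end{definition}

Note that every subset of a free set is free.

\begin{lemma}\label{lem:free}
There is a free set with at least $n/4$ points. For every free set $T$ and all
distinct $u,v\in M_T$,
\begin{equation}\label{eq:free}
\max\{r(u),r(v)\}\le d_{M_T}(u,v)\le r(u)+r(v).
\end{equation}
\end{lemma}

\begin{proof}
Fix a nearest neighbor of each point, and color the points red or blue by
independent fair coin tosses. The red points whose chosen neighbor is blue form
a free set, and its expected size is $n/4$. For~\eqref{eq:free}, observe that
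every edge of $M_T$ at a point $x\in T$ has length at least $r(x)$, and that
the edge from $x$ to $o$ has length exactly $r(x)$.
\end{proof}

\begin{corollary}\label{cor:two}
If $\alpha\ge2$, then $\Q_2(\alpha,n)\ge n/4+1$.
\end{corollary}

\begin{proof}
Take a free set $T$ of size $\lceil n/4\rceil$. By~\eqref{eq:free}, $M_T$ is
$2$-equivalent to a $1$-lacunary space.
\end{proof}

\section{Lower Bounds for Small Distortions}\label{sec:small}

Fix $0<\e<1$, and put
\[
\beta=1+\e,\qquad L=\left\lceil\frac{\log(3/\e)}{\log\beta}\right\rceil,
\qquad\text{so that}\quad\beta^L\ge3/\e.
\]
The two sides of~\eqref{eq:free} almost agree when one of $r(u),r(v)$ is much
larger than the other. As in~\cite[Proposition 4.9]{mn}, this settles the case
in which $r$ takes values of many different orders of magnitude.

\begin{lemma}\label{lem:scales}
For every integer $k\ge2$, at least one of the following holds.
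\begin{enumerate}
\item[(a)] $M$ has a $k$-point $Q$ space which is $\beta$-equivalent to a
$(1/\e)$-lacunary space.
\item[(b)] There are a free set $T$ with $|T|\ge n/(4k)$ and a number $a>0$
such that $a\le r(x)\le a/\e$ for all $x\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a free set with $|F|\ge n/4$. Choose $x_1\in F$ minimizing $r$.
Then, for as long as possible, choose $x_{i+1}\in F$ minimizing $r$ subject to
$r(x_{i+1})>r(x_i)/\e$. If at least $k-1$ points are chosen,
then~\eqref{eq:free} for the free set $\{x_1,\dots,x_{k-1}\}$ gives~(a).
Otherwise fewer than $k$ intervals $[r(x_i),r(x_i)/\e]$ cover the values of $r$
on $F$, and one of them gives~(b).
\end{proof}

We handle case~(b) with packing numbers. A set is \emph{$t$-separated} if any
two of its points are at distance at least $t$. For a finite metric space $X$,
let $P_X(t)$ be the largest size of a $t$-separated subset of $X$. This is a
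non-increasing function of $t$.

\begin{lemma}\label{lem:drop}
Let $0<a\le b$, and let $T$ be a free set with $a\le r(x)\le b$ for all
$x\in T$. Then $P_M(a)-P_M(3b)\ge|T|$.
\end{lemma}

\begin{proof}
Take a $3b$-separated set of size $P_M(3b)$, and move each of its points that
lies in $T$ to a nearest neighbor outside $T$. No point moves by more than $b$.
We thus get a $b$-separated set $Z$ of the same size, disjoint from $T$. Each
point of $T$ is at distance at least $a$ from all other points of $M$, so
$Z\cup T$ is $a$-separated.
\end{proof}

The next lemma turns a drop in the packing numbers into a quotient. Its last
step, which glues a matching into a clique, is a standard observation about
the pseudo-achromatic number of a graph (see~\cite{chen} for this parameter).

\begin{lemma}\label{lem:glue}
Let $X$ be a finite metric space, $k\ge2$ and $t>0$. If
$P_X(t)-P_X(\beta t)\ge k(k-1)$, then there are disjoint nonempty sets
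$U_1,\dots,U_k\subseteq X$ with $t\le d(U_i,U_j)<\beta t$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Start with a $t$-separated set of size $P_X(t)$. As long as it contains two
points at distance less than $\beta t$, remove both. What remains is
$\beta t$-separated, so at least $\binom k2$ disjoint pairs were removed. Label
$\binom k2$ of them as $\{x_{ij},x_{ji}\}$, $1\le i<j\le k$, and put
$U_i=\{x_{ij}:j\ne i\}$. Then $t\le d(U_i,U_j)\le d(x_{ij},x_{ji})<\beta t$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $k\ge2$ and $n\ge4Lk^3$, then $M$ has a $k$-point $QS$ space which is
$\beta$-equivalent to an equilateral space or to a $(1/\e)$-lacunary space. In
particular, this $QS$ space is $\beta$-Euclidean.
\end{proposition}

\begin{proof}
We may assume that case~(b) of Lemma~\ref{lem:scales} holds. By
Lemma~\ref{lem:drop},
\[
Lk^2\le|T|\le P_M(a)-P_M(3a/\e)\le
\sum_{j=0}^{L-1}\big[P_M(\beta^ja)-P_M(\beta^{j+1}a)\big].
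\]
Some term is at least $k^2$, so Lemma~\ref{lem:glue} applies with some
$t=\beta^ja$. In the $QS$ space $\{U_1,\dots,U_k\}$ all edge lengths lie in
$[t,\beta t)$, and hence so do all distances between distinct classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
The second and third inequalities are~\eqref{eq:order} and
Proposition~\ref{prop:upper}. For the first, put $x=(n/4L)^{1/3}$. Then
$\QS_2(1+\e,n)\ge x/2$. This is trivial for $x<2$, and for $x\ge2$ it follows
from Proposition~\ref{prop:lower} with $k=\lfloor x\rfloor$. Finally,
$\log\beta\ge\e\log2$ gives $4L\le10\log(3/\e)/\e$, and $2\cdot10^{1/3}<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\alpha\ge2$, combine~\eqref{eq:order} with Lemma~\ref{lem:copies} and
Corollary~\ref{cor:two}.

Now let $\alpha=1+\e<2$. The case $n=1$ is trivial. For $n\ge2$ we have
$s:=\QS_2(\alpha,n)\ge2$. With $D=125\log(3/\e)/\e$, Theorem~\ref{thm:quant}
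gives $n\le Ds^3\le s^{3+\log_2D}$. So we may take $c(\alpha)=1/(3+\log_2D)$.

Theorem~\ref{thm:quant} also gives $\SQ_2(\alpha,n)\le n^{4/5}$ for all but
finitely many $n$. Moreover $\SQ_2(\alpha,n)\le n-1$ whenever some $n$-point
space is not $\alpha$-Euclidean, because the only $n$-point $SQ$ space of that
space is the space itself. A single exponent $C(\alpha)<1$ therefore serves for
all such $n$.
\end{proof}

\begin{remark}
Equilateral spaces and $(1/\e)$-lacunary spaces are $(1/\e)$-hierarchically
well-separated trees. Thus Proposition~\ref{prop:lower} retains the extra
structure obtained in~\cite[Proposition 4.23]{mn}.
\end{remark}

\section{The $Q$ Problem}\label{sec:q}

In a $Q$ space the unused points cannot be discarded. Following~\cite{mn}, we
collect them into the center of a star. For $1\le t\le2$, a \emph{$t$-star} is a
metric space consisting of a center and leaves, where the leaves are at distance
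$1$ from the center and at distance $t$ from each other. Every $t$-star is
$\sqrt2$-Euclidean: send the center to $0$ and the $i$th leaf to $te_i/\sqrt2$.
We keep the notation $\e,\beta,L$ of Section~\ref{sec:small}.

\begin{proposition}\label{prop:q}
If $k\ge2$ and $n\ge4L^2k^3$, then $M$ has a $k$-point $Q$ space which is
$\sqrt2\beta^2$-Euclidean.
\end{proposition}

\begin{proof}
Again we may assume that case~(b) of Lemma~\ref{lem:scales} holds. Cover
$[a,a/\e]$ by the $L$ intervals $[\beta^ja,\beta^{j+1}a]$, $0\le j<L$. After
passing to a subset of $T$ and rescaling $M$, we have $|T|\ge Lk^2$ and
$1\le r(x)\le\beta$ on $T$.

Let $X$ be the set $T$ with the metric $d'=\min\{d,2\}$. Then $P_X(1)=|T|$, and
$P_X(\beta^L)=1$ because $\beta^L>2$. Hence
$P_X(t)-P_X(\beta t)\ge(Lk^2-1)/L\ge k(k-1)$ for some $t=\beta^j\ge1$.
Lemma~\ref{lem:glue} gives $U_1,\dots,U_k\subseteq T$ with
$t\le d'(U_i,U_j)<\beta t$ for $i\ne j$. In particular $t\le2$.

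Let $\U$ be the $Q$ space whose classes are $U_1,\dots,U_{k-1}$ and the
complement $U_0$ of their union. All its edges have length at least $1$. Since
$T$ is free, the edges at $U_0$ have length at most $\beta$. Thus
$1\le d_\U(U_0,U_i)\le\beta$ for $1\le i<k$, and for $1\le i<j<k$,
\[
t\le\min\{d(U_i,U_j),2\}\le d_\U(U_i,U_j)\le\min\{d(U_i,U_j),2\beta\}\le\beta^2t.
\]
So $\U$ is $\beta^2$-equivalent to a $t$-star.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:q}]
For $\alpha>\sqrt2$ the upper bounds follow from~\eqref{eq:order} and
Theorem~\ref{thm:main}. For $\alpha\ge2$ the lower bound is
Corollary~\ref{cor:two}. For $\sqrt2<\alpha<2$, choose $\e$ with
$\sqrt2\beta^2=\alpha$. Proposition~\ref{prop:q} gives
$\Q_2(\alpha,n)\ge\frac12(n/4L^2)^{1/3}$. As $\Q_2(\alpha,n)\ge2$ for $n\ge2$,
the constant can be absorbed into the exponent as before.

Finally let $\alpha<\sqrt2$. As in~\cite{mn}, take $M$ to be a $2$-star. Every
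$Q$ space of $M$ is again a $2$-star. If one with $m\ge1$ leaves is
$\alpha$-Euclidean, then there are vectors $v_1,\dots,v_m$ of norm at most $1$
whose mutual distances are at least $2/\alpha$. Then
\[
\frac{4m(m-1)}{\alpha^2}\le\sum_{i,j}\|v_i-v_j\|^2
=2m\sum_i\|v_i\|^2-2\Big\|\sum_iv_i\Big\|^2\le2m^2,
\]
and so $m\le2/(2-\alpha^2)$.
\end{proof}

\end{document}
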